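\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tri}{Tri}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Rel}{Re}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Conformally invariant trilinear forms]{Conformally invariant trilinear forms for irreducible and principal series representations}
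\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conformal group, trilinear forms, symmetry breaking operators, principal series, relative Lie algebra homology}
\subjclass[2020]{Primary 22E46. Secondary 22E41, 43A85, 58J70}

\begin{abstract}
A conformally covariant bi-differential operator amounts to an invariant trilinear form whose kernel is supported on the diagonal. We compute the dimension of the space of all invariant trilinear forms for the conformal group $\Spin_0(1,n+1)$, $n\geq 2$. This is done for every triple of irreducible admissible representations, and for every triple of principal series representations, with arbitrary irreducible bundles and arbitrary complex parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{invariant trilinear forms} of a group describe the tensor products of its representations. For ${\rm GL}(2)$ over $\mathbb R$ and $\CC$ they are known from the work of Oksak, Prasad and Loke \cite{ok,p1,lo}. By a theorem of Kobayashi (see \cite[Corollary 9.6]{km}), a noncompact simple Lie group has finite-dimensional spaces of invariant trilinear forms, for all triples of irreducible representations, exactly when it is locally isomorphic to the conformal group ${\rm SO}_0(1,n+1)$ of a sphere $S^n$. The problem is then to find these dimensions.

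On the open orbit in $(S^n)^3$, the invariant kernels are counted by the invariants of the stabilizer \cite{de,ksd}. The difficulty lies in the smaller orbits. For the \emph{scalar} principal series, Clerc and \O rsted \cite{co} treated generic parameters, and Beckmann and Clerc \cite{bc} obtained bi-differential operators as residues. Clerc \cite{c1,c2} then found the dimension for all parameters when $n\geq 3$; it is $1$, $2$ or $3$. For \emph{differential forms}, Ben Sa\"id, Clerc and Koufany \cite{bck} constructed covariant bi-differential operators, that is, trilinear forms carried by the closed orbit. The general question of multiplicities at all parameters is raised by Frahm \cite{fr}, and its analog for the restriction to ${\rm O}(1,n)$ is studied by Kobayashi and Speh \cite{ks}. To our knowledge, for $n\geq3$ a complete answer was available only for the scalar principal series.

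In this paper we compute the dimension for every $n\geq 2$, for all triples of irreducible representations (Theorems \ref{finite} and \ref{irred}) and for all triples of principal series representations (Theorem \ref{princ}). Spinors and discrete series are included, and no parameter is excluded. The formulas involve only finite-dimensional branching multiplicities. For principal series, the jumps above the generic value have two sources. The first is a finite-dimensional subrepresentation, as in the scalar case. The second is the cup product in relative Lie algebra cohomology, and on differential forms it reflects the exterior product. We do not give closed formulas for a basis, and we do not sort the forms by their supports.

Everything rests on two \emph{main theorems}, proved in Section 3 after the background of Section 2. Theorem \ref{kun} is a K\"unneth formula which computes the higher homology of a triple tensor product from the cohomology of its factors, when these have no finite-dimensional submodule. Theorem \ref{ext} handles such submodules. Both come from the fact that three copies of the Casimir operator form a regular sequence. The use of homology in branching problems follows Prasad \cite{p2}.

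Two auxiliary results are needed. The Euler characteristic is computed in Section 4; its shape is in the spirit of Wan's conjectural multiplicity formula \cite{wan}. In Section 5 we check that the algebraic trilinear forms are continuous, an instance of the comparison conjecture discussed in \cite{agkl}. Section 6 treats a finite-dimensional factor by means of translation functors. The remaining dimension formulas are assembled in Section 7, which ends with the cases of differential forms and of functions.

\section{Background on the representations of the conformal group}

Let $n\geq2$, $r=\lfloor n/2\rfloor$ and $G=\Spin_0(1,n+1)$. The center of $G$ is $\{\pm1\}$. Let $K=\Spin(n+1)$, and let $P=MAN$ be the stabilizer of a point of $S^n$, with $M=\Spin(n)$. The stabilizer of three distinct points is conjugate to $M'=\Spin(n-1)$. Lie algebras are complexified, and $\fg=\mathfrak k\oplus\fs$ with $\dim\fs=n+1$.

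The letter $F$ always denotes a finite-dimensional representation of $G$. We write $\langle X\rangle_L$ for the dimension of the space of $L$-invariants in $X$, and extend this linearly to virtual representations. A \emph{module} is a $(\fg,K)$-module, a Harish-Chandra module is a module of finite length, and $V^\vee$ is its contragredient. Put
$$\Tri(V_1,V_2,V_3)=\Hom_{\fg,K}(V_1\ot V_2\ot V_3,\CC),\qquad d(V_1,V_2,V_3)=\dim\Tri(V_1,V_2,V_3).$$
By Proposition \ref{cont}, this is also the space of continuous $G$-invariant forms on the Casselman-Wallach globalizations.

A \emph{parameter} $\mu=(\sigma,\nu)$ is an irreducible representation $\sigma\ot e^\nu$ of $MA$, where $\nu\in\CC$ and the root of $\fa$ in $\fn$ is $1$. The principal series is
$$I(\mu)=\Ind_P^G(\sigma\ot e^{\nu+n/2}\ot1).$$
Put $\mu^*=(\sigma^*,-\nu)$ and $w\mu=(\sigma^w,-\nu)$, where $w$ is the nontrivial Weyl element. Then $I(\mu)^\vee=I(\mu^*)$, and $I(\mu)$ and $I(w\mu)$ have the same composition factors. The infinitesimal character of $I(\mu)$ is $(\nu,s_1,\dots,s_r)$, where $(s_1,\dots,s_r)$ is that of $\sigma$. A module or a parameter is \emph{special} if it has the infinitesimal character of a finite-dimensional representation.

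For a Harish-Chandra module $V$, let
$$\Gamma^pV=\bigoplus_{F\text{ irreducible}}F\ot\Ext^p_{\fg,K}(F,V).$$
By Wigner's lemma this representation of $G$ is finite-dimensional, and it is zero if $V$ has no special composition factor. Notice that $\Gamma^0V$ is the largest finite-dimensional submodule of $V$.

Every irreducible module embeds in a principal series. We recall the structure of the latter (see \cite[Chapters III and VI]{bw}, \cite{col,ks}, and \cite[\S2]{re} for the index).

\begin{enumerate}
\item[(R1)] If $\mu$ is not special, then $I(\mu)\simeq I(w\mu)$, and $\mu$, $w\mu$ are the only parameters with these infinitesimal and central characters. The module $I(\mu)$ is irreducible unless $n$ is odd, $\nu=0$ and $\sigma(-1)=-1$. In that case it is the sum $D^+\oplus D^-$ of two limits of discrete series.

\item[(R2)] Let $F$ be irreducible, with dominant infinitesimal character $\Lambda=(\Lambda_0,\dots,\Lambda_r)$. The principal series with this infinitesimal character are the modules $\Omega^p(F)$, $0\leq p\leq n$, where $\Omega^p(F)$ is the $\Lambda$-component of the space of $F$-valued $p$-forms on $S^n$. For $p=n/2$ this component has two summands, and $\Omega^p(F)$ denotes either of them; their parameters are called \emph{middle}. For $p<n/2$ one has $\nu=-\Lambda_p$, and $w$ exchanges $p$ and $n-p$. For $p\neq n/2$ there is an exact sequence
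$$0\to L_p(F)\to\Omega^p(F)\to L_{p+1}(F)\to0,$$
whose ends are the socle and the cosocle. Here $L_0(F)=F$ and $L_p\simeq L_{n+1-p}$. The modules $L_0,\dots,L_r$ are irreducible and distinct. If $n$ is even, then $\Omega^r\simeq L_r$. If $n$ is odd, then $L_{r+1}=D^+\oplus D^-$ is a sum of two discrete series.

\item[(R3)] One has $\Gamma^kV=F$ in the following degrees, and $\Gamma^kV=0$ in the others: $k=p,p+1$ for $V=\Omega^p(F)$; $k=p,n+1-p$ for $V=L_p(F)$ with $p\leq r$; $k=r+1$ for each of the two discrete series.

\item[(R4)] Let $\iota$ be the automorphism of $G$ induced by a reflection in ${\rm O}(n-1)$. Suppose $n$ is odd. Then $\iota$ fixes the classes of $F$ and $I(\mu)$, and exchanges $D^+$ and $D^-$. We label $D^\pm$ by the sign of the last coordinate of the highest weights of its $K$-types. Let $\Delta$ be the difference of the two half-spin characters of $K$, so that $|\Delta(k)|^2=\det(1-k|_\fs)$. The \emph{Dirac index} $\ind V=V|_K\ot\Delta$ is a finite virtual character. For a discrete series or a limit with dominant infinitesimal character $\Lambda$, the index of $D^+$ is $(-1)^{r+1}$ times the irreducible character of highest weight $\Lambda-\rho_K$, and $\ind D^-=-(\ind D^+)^\iota$.
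\end{enumerate}

Consequently the rational Grothendieck group $\mathcal K$ of Harish-Chandra modules has a basis formed by the non-middle $I(\mu)$ modulo $w$, the irreducible $F$, and, if $n$ is odd, the differences $\delta=D^+-D^-$. If $n$ is even, the principal series span $\mathcal K$.

We close this section with some homological algebra (see \cite{bw,kv}). Let $H_i(X)$ be the homology of the standard complex $(\bigwedge^\bullet\fs\ot X)^K$. These are the derived functors of $H_0(X)=X/\fg X$. For a module $X$ and a Harish-Chandra module $V$,
\begin{equation}\label{dual}
H_i(X\ot V^\vee)^*\simeq\Ext^i(X,V),\qquad H_i(X\ot F^*)\simeq\Ext^{n+1-i}(F,X).
\end{equation}
Since the compact dual of $G/K$ is $S^{n+1}$,
\begin{equation}\label{sphere}
\Ext^p(F,F')=\begin{cases}\Hom_G(F,F')&\text{if }p=0\text{ or }n+1,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The main theorems on triple tensor products}

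View $\cS=S(\fs)$ as the ring of polynomials in $\xi\in\CC^{n+1}$. For a finite-dimensional representation $\tau$ of $K$, let $\cP_\tau=U(\fg)\ot_{U(\mathfrak k)}\tau$. This module is projective, and so is $\cP_\tau\ot X$ for every module $X$. Every finitely generated module has a finite resolution by direct summands of such $\cP_\tau$.

Normalize the Casimir element $C$ to act on $I(\mathbf 1,\nu)$ by $\nu^2-n^2/4$. On $\gr\cP_\tau=\cS\ot\tau$ it induces multiplication by the invariant quadratic form $q$. Let us call \emph{cone module} a finitely generated graded $K$-equivariant $\cS$-module killed by a power of $q$. If $V$ is a Harish-Chandra module with a good filtration, then $\gr V$ is a cone module.

\begin{lemma}\label{free}
The space $H_0(F\ot\cP_{\tau_1}\ot\cP_{\tau_2}\ot\cP_{\tau_3})$ is a free module over $R=\CC[C_1,C_2,C_3]$, where $C_j$ acts on $\cP_{\tau_j}$. Its rank is $\langle F\ot\tau_1\ot\tau_2\ot\tau_3\rangle_{M'}$.
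\end{lemma}

\begin{proof}
Filter the standard complex by total degree. The graded complex is the $K$-invariant part of the Koszul complex of the coordinates of $\xi_1+\xi_2+\xi_3$, and so it is exact in positive degrees. Hence
$$\gr H_0=\big(F\ot\tau_1\ot\tau_2\ot\tau_3\ot\CC[\xi_1,\xi_2]\big)^K,$$
and $C_j$ induces $q_j=q(\xi_j)$, where $\xi_3=-\xi_1-\xi_2$.

The zero set of $q_1,q_2,q_3$ consists of the pairs spanning an isotropic subspace. For a nonzero isotropic $\xi_1$, the form $q$ has rank $n-1\geq1$ on $\xi_1^\perp$. So this set has dimension $2n-1$, that is, codimension $3$. Thus $\CC[\xi_1,\xi_2]$ is free over $\CC[q_1,q_2,q_3]$, and $\gr H_0$, being a graded summand of a free module, is free.

Since $n+1\geq3$, the ring $\CC[q_1,q_2,q_3]$ is the full ring of $K$-invariants, and a generic fiber of $(q_1,q_2,q_3)$ is a closed orbit $K_\CC/M'_\CC$. Therefore $\gr H_0$ is finitely generated and has the stated rank. A homogeneous basis lifts to a basis of $H_0$.
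\end{proof}

We now work in the bounded derived category of finitely generated modules. Degrees of complexes are cohomological. The functors $H_i$ and the identities \eqref{dual} extend to complexes, and $H_i(X[-p])=H_{i+p}(X)$. Say that a complex $Q$ is \emph{tame} if its cohomology modules are Harish-Chandra modules, vanish in negative degrees, and
$$\Hom(F,Q[p])=0\qquad\text{for all }F\text{ and all }p\leq n-1.$$
A Harish-Chandra module without special composition factors is tame.

\begin{lemma}\label{short}
A tame complex $Q$ is isomorphic to a bounded complex of finitely generated projective modules placed in degrees $\geq-1$.
\end{lemma}

\begin{proof}
(1) Let $V$ be a Harish-Chandra module and $i\geq2$. We claim that $\Ext^i(V,\cP_\tau)=0$ for all but finitely many irreducible $\tau$. An equivariant graded free resolution of $\gr V$ lifts to a filtered projective resolution of $V$. So it suffices that $(\Ext^i_\cS(\gr V,\cS)\ot\tau)^K=0$. The support of $\Ext^i_\cS(\gr V,\cS)$ is $K_\CC$-stable, lies in $\{q=0\}$, and has codimension at least $2$ in $\CC^{n+1}$. As $K_\CC$ is transitive on the nonzero isotropic vectors, this support is contained in $\{0\}$. Hence $\Ext^i_\cS(\gr V,\cS)$ is finite-dimensional, and the claim follows.

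(2) Put $\Phi^i(X)=\Hom(Q,X[i])$ for finitely generated modules $X$. We show by descending induction that $\Phi^i=0$ for $i\geq2$. This is true for large $i$. If $\Phi^{i+1}=0$, then $\Phi^i$ is right exact. Since $Q$ has no cohomology in negative degrees, (1) gives a finite set $\Sigma$ of $K$-types such that $\Phi^i(\cP_\tau)=0$ for $\tau\notin\Sigma$. Let $X'\subset X$ be the submodule generated by the $K$-types outside $\Sigma$. It is finitely generated, so $\Phi^i(X')=0$.

The weights of $K$ in $X/X'$ are bounded. So a highest weight vector of $\fs$ acts nilpotently on $\gr(X/X')$. Its conjugates span $\fs$, and hence $X/X'$ is finite-dimensional. By \eqref{dual}, $\Phi^i(X/X')$ is dual to $\Hom(X/X',Q[n+1-i])$, which is zero. Thus $\Phi^i(X)=0$.

(3) Represent $Q$ by a bounded complex of finitely generated projectives. If its first term is in degree $-i\leq-2$, the vanishing of $\Phi^i$ on that term says that the first differential is a split injection. The term can then be removed.
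\end{proof}

\begin{lemma}\label{van}
Let $Q,Q_1,Q_2,Q_3$ be tame, and let $X$ be a bounded complex of modules with cohomology in degrees $\geq1$. Then, for $i\geq1$,
$$H_i(Q\ot X)=0,\qquad H_i(Q_1\ot Q_2\ot Q_3)=0.$$
\end{lemma}

\begin{proof}
By Lemma \ref{short}, $H_i(Q\ot Y)=0$ for every module $Y$ and $i\geq2$. This gives the first assertion.

Choose a nonzero polynomial $f$ such that $f(C)$ kills the cohomology of each $Q_j$. After replacing $f$ by a power, $f(C)$ is the zero endomorphism of $Q_j$ in the derived category, and its cone is $Q_j\oplus Q_j[1]$. Let $\cP_j^\bullet$ represent $Q_j$ as in Lemma \ref{short}. Since $f(C)$ is injective on projective modules, the cone is also $\cP_j^\bullet/f(C)\cP_j^\bullet$. Hence $Q_j$ is a direct summand of $(\cP_j^\bullet/f(C)\cP_j^\bullet)[-1]$, a complex placed in degrees $\geq0$.

It is therefore enough to treat the case $Q_j=\cP_{\tau_j}/f(C)\cP_{\tau_j}$. The homology is then that of the Koszul complex of $f(C_1),f(C_2),f(C_3)$ on $H_0(\cP_{\tau_1}\ot\cP_{\tau_2}\ot\cP_{\tau_3})$. By Lemma \ref{free} it vanishes in positive degrees.
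\end{proof}

\begin{theorem}\label{kun}
Let $V_1,V_2,V_3$ be Harish-Chandra modules without nonzero finite-dimensional submodules. Then, for every $i\geq1$,
$$H_i(V_1\ot V_2\ot V_3)\simeq\bigoplus_{k_1+k_2+k_3=n+1-i}\big(\Gamma^{k_1}V_1\ot\Gamma^{k_2}V_2\ot\Gamma^{k_3}V_3\big)^G.$$
\end{theorem}

\begin{proof}
Let $E_j=\bigoplus_{k=1}^{n-1}(\Gamma^kV_j)[-k]$. The definition of $\Gamma^k$ gives a morphism $E_j\to V_j$; let $Q_j$ be its cone. By \eqref{sphere} and the hypothesis $\Gamma^0V_j=0$, the map $\Hom(F,E_j[p])\to\Hom(F,V_j[p])$ is bijective for $p\leq n-1$, and $\Hom(F,E_j[n])=0$. Hence $Q_j$ is tame.

The cone of $E_1\ot E_2\ot E_3\to V_1\ot V_2\ot V_3$ is an iterated extension of seven tensor products. One is $Q_1\ot Q_2\ot Q_3$, and each of the other six has a factor $Q_j$ and a factor $E_l$. By Lemma \ref{van}, none has homology in degrees $\geq1$. Thus
\begin{equation}\label{EV}
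H_i(E_1\ot E_2\ot E_3)\xrightarrow{\ \sim\ }H_i(V_1\ot V_2\ot V_3),\qquad i\geq1.
\end{equation}
The left side is the sum of the spaces $H_{i+k_1+k_2+k_3}(\Gamma^{k_1}V_1\ot\Gamma^{k_2}V_2\ot\Gamma^{k_3}V_3)$, which are given by \eqref{dual} and \eqref{sphere}.
\end{proof}

For arbitrary Harish-Chandra modules $V_j$, put $V_j^0=\Gamma^0V_j$, $\overline V_j=V_j/V_j^0$ and
$$U=V_1^0\ot V_2\ot V_3+V_1\ot V_2^0\ot V_3+V_1\ot V_2\ot V_3^0.$$
An invariant form on $U$ is a triple of invariant forms on the three terms which agree on the pairwise intersections.

\begin{theorem}\label{ext}
Every invariant form on $U$ extends to $V_1\ot V_2\ot V_3$. Thus there is an exact sequence
$$0\to\Tri(\overline V_1,\overline V_2,\overline V_3)\to\Tri(V_1,V_2,V_3)\to\Hom_{\fg,K}(U,\CC)\to0.$$
\end{theorem}

\begin{proof}
Theorem \ref{kun} applies to the $\overline V_j$. Let $E_j\to\overline V_j$ be as in its proof. By \eqref{sphere}, $\Hom(E_j,V_j^0[1])=0$, so this morphism lifts to $V_j$. Then \eqref{EV} shows that $H_1(V_1\ot V_2\ot V_3)\to H_1(\overline V_1\ot\overline V_2\ot\overline V_3)$ is onto. Hence $H_0(U)\to H_0(V_1\ot V_2\ot V_3)$ is injective, and it remains to dualize.
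\end{proof}

\section{The Euler characteristic of a triple tensor product}

Let
$$\chi(V_1,V_2,V_3)=\sum_i(-1)^i\dim H_i(V_1\ot V_2\ot V_3).$$
Denote the irreducible representations of $K$ by $[k,\tau]$, where $k$ is the first coordinate of the highest weight and $\tau$ is the representation of $M'$ given by the other coordinates. For $n=2$, $\tau$ is the central character. A \emph{ray} is a graded character $\sum_{j\geq0}t^j[k+j,\tau]$. Cartan multiplication by $\fs$ shows that every ray is the character of a cone module.

\begin{lemma}\label{rays}
The character of a cone module is a $\mathbb Z[t^{\pm1}]$-combination of rays. The spaces $H_i(V_1\ot V_2\ot V_3)$ are finite-dimensional, and $\chi$ is a trilinear function of the restrictions $V_j|_K$.
\end{lemma}

\begin{proof}
The highest weight vectors of $\cS$ form the ring $\CC[z,q]$, with $z\in\fs$. Those of a cone module form a finitely generated module over this ring, hence over $\CC[z]$. This gives the first assertion.

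Let $Y_1,Y_2,Y_3$ be cone modules. The $K$-invariant part of the Koszul homology of $\xi_1+\xi_2+\xi_3$ on $Y_1\ot Y_2\ot Y_3$ is finitely generated over $\CC[q_1,q_2,q_3]$ and is killed by powers of the $q_j$. So it is finite-dimensional. With $\dim_t$ the graded dimension,
$$\chi_t(Y_1,Y_2,Y_3)=\sum_i(-t)^i\dim_t\big({\textstyle\bigwedge^i}\fs\ot Y_1\ot Y_2\ot Y_3\big)^K$$
is therefore a Laurent polynomial. For $Y_j=\gr V_j$, the spectral sequence of the filtered complex gives the finiteness of the $H_i$ and the equality $\chi=\chi_t|_{t=1}$. Finally, expand each $Y_j$ in rays. The values at $t=1$ of the coefficients depend linearly on the underlying $K$-module, because the ungraded rays are linearly independent.
\end{proof}

In particular the multiplicity of $[k,\tau]$ in $V$ is independent of $k$ for large $k$. Let $\omega(V)$ be the representation of $M'$ which contains each $\tau$ with this multiplicity; it is a form of Vogan's isotropy representation \cite{vo}. For odd $n$, let $\Theta_V=(\ind V)/\Delta$, a function defined almost everywhere on $K$.

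These data are explicit. We have $\omega(F)=0$ and $\omega(I(\sigma,\nu))=\sigma|_{M'}$, by the classical branching rules. Then (R2) gives $\omega(L_p)$, and $\omega(D^\pm)$ is the part of $\omega(D^+\oplus D^-)$ whose last coordinate has sign $\pm$. Likewise $\Theta$ is zero on principal series, is $(-1)^p$ times the character of $F$ on $L_p(F)$, and is given by (R4) on $D^\pm$.

\begin{proposition}\label{euler}
Put $\omega_j=\omega(V_j)$ and $\Theta=\Theta_{V_1}\Theta_{V_2}\Theta_{V_3}$. Then
\begin{align*}
\chi(V_1,V_2,V_3)={}&\frac12\big\langle\omega_1^\iota\omega_2\omega_3+\omega_1\omega_2^\iota\omega_3+\omega_1\omega_2\omega_3^\iota-\omega_1\omega_2\omega_3\big\rangle_{M'}\\
&+\frac12\int_K(\Theta+\Theta^\iota)\,|\Delta|^2\,dk,
\end{align*}
where $dk$ has total mass $1$ and the integral is omitted for even $n$.
\end{proposition}

The integrand is a virtual character, since every $\iota$-anti-invariant virtual character of $K$ is divisible by $\Delta$.

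\begin{proof}
Both sides are symmetric, trilinear on $\mathcal K$ and invariant under $\iota$. In particular both vanish on triples $(\delta_1,\delta_2,\delta_3)$. Two cases remain.

(1) Suppose $V_3=I(\sigma,\nu)$. The right side is $\langle\omega_1\omega_2^\iota\sigma\rangle_{M'}$. Both sides are linear in $\sigma$ and are unchanged when $\sigma$ is replaced by $\sigma^w$. The rational $w$-invariant characters of $M$ are generated by the exterior powers and the spin representation, and so they are restrictions from $G$. We may thus take $\sigma=F|_M$, which means $V_3|_K=F\ot\cS/q\cS$. Now
$$\chi_t(Y_1,Y_2,F\ot\cS/q\cS)=(1-t^2)\dim_t(Y_1\ot Y_2\ot F)^K.$$
Take for $Y_1,Y_2$ two rays, with labels $\tau_1,\tau_2$. By the Brauer-Klimyk rule, for large $k$ the constituents of $[k,\tau_1]\ot F$ are the $[k+j,\tau]$, where $(j,\tau)$ runs over the constituents of $\tau_1\ot F$ under $\mathfrak{so}(2)\times M'$. Moreover $[k,\tau_2]^*=[k,(\tau_2^\iota)^*]$. Hence the value at $t=1$ is $\langle\tau_1\tau_2^\iota F\rangle_{M'}$, as required.

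(2) Suppose $n$ is odd and $V_1$ is finite-dimensional. After absorbing $V_1$ into $V_2$, we may assume $V_1=\CC$. The formula is then the equality of the Euler-Poincar\'e and elliptic pairings (see \cite{hms,re}), which can be checked directly here.

By a finite free resolution, $\gr V_j$ has character $u_j(k,t)/\det(1-tk)$, where $u_j$ is a Laurent polynomial in $t$ and $u_j(\cdot,1)=\overline\Delta\,\ind V_j$. For $1/2\leq t<1$,
$$\chi_t=\int_K\frac{u_2(k,t)\,u_3(k,t)}{\det(1-tk)}\,dk,\qquad u_2u_3=O\big(|\Delta|^2+(1-t)^2\big).$$
If $k$ has angles $|\varphi_0|\leq\dots\leq|\varphi_r|\leq\pi$, then
$$\det(1-tk)=\prod_{i=0}^r\big((1-t)^2+2t(1-\cos\varphi_i)\big).$$
So the integrand is $O\big(\prod_{i\geq1}(1-\cos\varphi_i)^{-1}\big)$, uniformly in $t$. This bound becomes bounded after multiplication by the Weyl density $\prod_{i<j}(\cos\varphi_i-\cos\varphi_j)^2$. Dominated convergence gives $\chi=\int_K\Theta|\Delta|^2dk$.
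\end{proof}

\section{The continuity property of the trilinear forms}

The proof below covers a module by spherical principal series, as Bernstein and Kr\"otz do in \cite{bk}. It then multiplies the kernels of \cite{co} by finite-dimensional covariants, as in \cite{fr}.

\begin{proposition}\label{cont}
For any Harish-Chandra modules $V_1,V_2,V_3$, each element of $\Tri(V_1,V_2,V_3)$ extends continuously to the Casselman-Wallach globalizations.
\end{proposition}

\begin{proof}
(1) Let $\cP=\cP_{\mathbf 1}$, which is free over $\CC[C]$. For $\Rel\nu>-n/2$, the constant function generates $I(\mathbf 1,\nu)$, by (R1) and (R2). Comparing $K$-types, we get isomorphisms
$$\cP/(C-\nu^2+n^2/4)\cP\simeq I(\mathbf 1,\nu),$$
holomorphic in $\nu$ on each $K$-type. Let $\cB=\CC[\nu]/(\nu-\nu^0)^k$ with $\Rel\nu^0\geq0$. Taking Taylor expansions at $\nu^0$, we identify $\cP\ot_{\CC[C]}\cB$ with the spherical principal series $I(\cB)$ with coefficients in $\cB$. Its globalization is $C^\infty(S^n)\ot\cB$.

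Every Harish-Chandra module $V$ is a quotient of some $F\ot\cP\simeq\cP_{F|_K}$. The adjoint map $\cP\to F^*\ot V$ is killed by a nonzero polynomial in $C$. So $V$ is a quotient of a finite sum of modules $F\ot I(\cB)$. By the Casselman-Wallach theorem, a surjection extends to an open surjection of the globalizations. It is thus enough to treat invariant forms on $F\ot I(\cB_1)\ot I(\cB_2)\ot I(\cB_3)$.

(2) By Lemma \ref{free}, $\mathcal T=H_0(F\ot\cP\ot\cP\ot\cP)$ is free over $R$, of rank $m=\langle F\rangle_{M'}$. The coordinates in a basis give a basis $\ell^1_\nu,\dots,\ell^m_\nu$ of the invariant forms on $F\ot\bigotimes_jI(\mathbf 1,\nu_j)$. On $K$-finite vectors these are holomorphic in $\nu=(\nu_1,\nu_2,\nu_3)$ for $\Rel\nu_j>-n/2$. The forms in (1) make up the dual of $\mathcal T\ot_R(\cB_1\ot\cB_2\ot\cB_3)$, so they are combinations of Taylor coefficients of the $\ell^i_\nu$. It remains to show that $\ell^i_\nu$ is a holomorphic family of distributions on $(S^n)^3$.

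(3) Realize $I(\mathbf 1,\nu_j)$ on the functions of degree $-\nu_j-n/2$ on the light cone in $\mathbb R^{1,n+1}$. Fix three pairwise non-proportional vectors of this cone. By Witt's theorem, the complex orbit of this triple is closed, with stabilizer $M'_\CC$. Hence there are $m$ multihomogeneous equivariant polynomial maps $\Psi^i:(\mathbb R^{1,n+1})^3\to F^*$ whose values at this triple are independent. Consider the kernels
$$\Psi^i(x_1,x_2,x_3)\,[x_2,x_3]^{\alpha_1}[x_3,x_1]^{\alpha_2}[x_1,x_2]^{\alpha_3},$$
where $[\cdot,\cdot]$ is the Lorentzian form and the exponents are chosen to make the degree in $x_j$ equal to $\nu_j-n/2$. By \cite[\S2]{co}, the scalar factor continues meromorphically to all exponents, as a distribution. We obtain meromorphic families $\kappa^i_\nu$ of continuous invariant forms. They are independent away from their poles, as one sees on the open orbit.

Thus $\kappa^i_\nu=\sum_jg_{ij}(\nu)\ell^j_\nu$ with meromorphic $g_{ij}$ and $\det g\not\equiv0$. Near any point $\nu^0$ there is therefore a holomorphic function $h\not\equiv0$ such that $h(\nu)\ell^i_\nu$ is a holomorphic family of distributions. Choose a small $v\in\CC^3$ such that $h(\nu^0+e^{\sqrt{-1}\varphi}v)\neq0$ for all real $\varphi$. For $\nu$ near $\nu^0$, the form $\ell^i_\nu$ is the mean of the forms $\ell^i_{\nu+e^{\sqrt{-1}\varphi}v}$. This mean is a holomorphic family of distributions.
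\end{proof}

\section{The trilinear forms with a finite-dimensional factor}

Call $\mu=(\sigma,\nu)$ \emph{resonant} if $2\nu\in\mathbb Z$ and $\sigma(-1)=(-1)^{2\nu}$. A special parameter is resonant exactly when $n$ is even. If $\mu$ is resonant and not middle, and $\nu=0$, then $w\mu=\mu$; indeed $s_r=0$ when $n$ is even. Put
$$b(F,\mu_2,\mu_3)=\langle F\ot\mu_2\ot\mu_3\rangle_{MA}.$$
Define a symmetric bilinear form $B_F$ on $\mathcal K$ by its values on the basis of Section 2:
\begin{itemize}
\item $B_F(I(\mu_2),I(\mu_3))=b(F,\mu_2,\mu_3)+b(F,w\mu_2,\mu_3)$, if $\mu_2$ or $\mu_3$ is not resonant;
\item $B_F(I(\mu_2),I(\mu_3))=b(F,\mu_2,\mu_3)$, if both are resonant and the representatives modulo $w$ satisfy $\nu_2\leq0\leq\nu_3$;
\item $B_F(\delta_2,\delta_3)=\frac12\chi(F,\delta_2,\delta_3)$;
\item $B_F=0$ on all other pairs of basis elements.
\end{itemize}
If $X$ has the infinitesimal character of an irreducible $F_X$, let $X_0$ be its translate with trivial infinitesimal character. It is obtained by replacing $F_X$ by $\CC$ in (R2).

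\begin{theorem}\label{finite}
Let each of $X$ and $Y$ be an irreducible module or a principal series. If one of them is not special, then $d(F,X,Y)=B_F(X,Y)$. If both are special, then
$$d(F,X,Y)=B_F(X,Y)+c\,\big(d(\CC,X_0,Y_0)-B_\CC(X_0,Y_0)\big),$$
where $c=\langle F\ot F_X\ot F_Y\rangle_G$.
\end{theorem}

The number $d(\CC,X_0,Y_0)=\dim\Hom(X_0,Y_0^\vee)$ is read off from (R2). For instance, if $X_0=\Omega^p(\CC)$ and $Y_0=\Omega^{p'}(\CC)$ are not middle, the factor of $c$ is $1$ when $p+p'=n-1$, and $0$ otherwise.

The proof needs some facts on Jacquet modules. Let $J(V)$ be the space of linear forms on $V$ killed by a power of $\fn$. The functor $J$ is exact, $J(F\ot V)=F^*\ot J(V)$, and by a theorem of Casselman the elements of $J(V)$ are continuous (see \cite[Chapter 4]{wal}, \cite[\S11]{bk}). Let $\cM(\mu)$ be the generalized Verma module induced from $\mu\ot e^{-n/2}$. Frobenius reciprocity reads
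\begin{equation}\label{frob}
\Hom(V,I(\mu)^\vee)=\Hom_\fg(\cM(\mu),J(V)).
\end{equation}
Call a $\fg$-module $Z$ \emph{acyclic} if $H^i(\fn,Z)=0$ for $i>0$. This property passes to summands, to extensions and to $F\ot Z$. The modules $Z$ below have finite-dimensional generalized $\fa$-weight spaces, so that the alternating sum of composition multiplicities
$$e_\mu(Z)=\sum_i(-1)^i\big[H^i(\fn,Z):\mu\ot e^{-n/2}\big]$$
depends only on the $MA$-character of $Z$. If $Z$ is acyclic and $\fa$-semisimple, then
\begin{equation}\label{count}
\dim\Hom_\fg(\cM(\mu),Z)=e_\mu(Z).
\end{equation}
A dual Verma module is cofree over $\fn$ and has the character of the Verma module. Hence $e_{\mu_3}(F^*\ot\cM(\mu_2^*))=b(F,\mu_2,\mu_3)$.

\begin{lemma}\label{jac}
There is an exact sequence $0\to\cM(\mu^*)\to J(I(\mu))\to\nabla\to0$, where $\nabla$ is acyclic and has the character of $\cM(w\mu^*)$. Moreover:
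\begin{enumerate}
\item[(i)] If $\mu$ is not special, then $J(I(\mu))$ is acyclic, and so is $\cM(\mu^*)$ when $\Rel\nu\geq0$.
\item[(ii)] If $\mu$ is not resonant, then $J(I(\mu))$ is $\fa$-semisimple.
\item[(iii)] If $\mu$ is resonant and not middle, and $\nu\leq0$, then every $\fa$-eigenvector of $F^*\ot J(I(\mu))$ lies in $F^*\ot\cM(\mu^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distributions supported at the base point form $\cM(\mu^*)$. On the open cell $N\simeq\mathbb R^n$, an element of $J(I(\mu))$ is a $\sigma^*$-valued polynomial. Let $\nabla$ be the space of these polynomials. For $f\in I(\mu)$, the Bruhat decomposition gives
$$f(n_xw)=\|x\|^{-2\nu-n}\,\sigma(m_x)^{-1}\phi(x/\|x\|^2).$$
Here $\phi$ is smooth, and $m_x$ is the Clifford product of $x/\|x\|$ with a fixed unit vector. For a homogeneous $u\in\nabla$, expand $\int_{\|x\|<T}\langle u(x),f(n_xw)\rangle dx$ in powers of $T$ and $\log T$. The constant term defines an element $\widetilde u\in J(I(\mu))$ extending $u$. This proves exactness.

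The coefficient of $\log T$ is an element $\res u\in\cM(\mu^*)$. Since $A$ rescales $T$, the nilpotent part of the action of $\fa$ sends $\widetilde u$ to $\pm\res u$. This coefficient is an integral over the unit sphere, involving the Taylor term of $\phi$ of degree $\deg u-2\nu$. Its integrand has parity $(-1)^{2\nu}\sigma(-1)$. This proves (ii).

For (i), we may assume $\Rel\nu\geq0$ by (R1). A singular vector of depth $j>0$ in $\cM(\mu^*)$ would have parameter $w\mu^*$, again by (R1). This gives $-\nu-j=\nu$, which is impossible. So $\cM(\mu^*)$ is irreducible, hence isomorphic to the dual Verma module, and (i) follows.

For (iii), it suffices to show that $\res$ is injective. The nilpotent part of the action of $\fa$ commutes with $\fg$, so $\res:\nabla\to\cM(\mu^*)$ is a $\fg$-map. If its kernel is nonzero, it contains the constants. This means that the Knapp-Stein integral $\mathcal A(\mu):I(\mu)\to I(w\mu)$ has no pole at $\nu$. The integral $\mathcal A(w\mu)$ has none either, since it converges if $\nu<0$, and $w\mu=\mu$ if $\nu=0$.

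By \cite{kst}, $\mathcal A(w\mu)\mathcal A(\mu)$ is a nonzero constant times $1/\eta(\mu)$, where $\eta$ is the Plancherel density. For even $n$ it is $\prod_{i}(\nu^2-s_i^2)$. For odd $n$ it is this product times $\nu\tan\pi\nu$ or $\nu\cot\pi\nu$, according as $\sigma(-1)=1$ or $-1$. Thus $\eta(\mu)\neq0$. As $\mu$ is resonant, $n$ must be even and $\mu$ special. But then $\mathcal A(\mu)$ is an isomorphism, which contradicts (R2) because $\mu$ is not middle.
\end{proof}

Next we recall the classification of projective functors \cite[Theorem 3.3]{bg}. On $\fg$-modules with the infinitesimal character of $F_X$, the functor $F\ot\cdot$ is a sum of indecomposable projective functors. Each is determined by the image of the dominant Verma module, which is the projective cover of a simple module of highest weight $\lambda-\rho$. If $\lambda$ is dominant and regular, the functor is a translation equivalence. Otherwise $\langle\lambda,\alpha^\vee\rangle\leq0$ for some simple root $\alpha$. The functor is then $\theta_1\circ\psi_\alpha$, where $\psi_\alpha$ is the translation to the wall of $\alpha$ and $\theta_1$ is a projective functor.

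Let $\theta_F$ be the sum of the summands of the second kind. It kills $F_X$, so the equivalence from $F_X$ to $F'$ occurs $[F\ot F_X:F']$ times. At an infinitesimal character which is not special, put $\theta_F=F\ot\cdot$.

By the usual filtrations of tensor products, $\psi_\alpha$ sends $I(\mu)$ and $\cM(\mu)$ either to zero or to $I(\mu')$ and $\cM(\mu')$, where $\mu'$ is obtained by moving $\Lambda$ to the wall. So $\mu'$ is not special, and $\nu\nu'\geq0$ if $\mu$ is not middle. A pair of discrete series goes to zero or to a pair of limits \cite{kv}.

\begin{proof}[Proof of Theorem \ref{finite}]
Put $c=0$ if $X$ or $Y$ is not special. Let
$$\widetilde d(X,Y)=d(F,X,Y)-c\,d(\CC,X_0,Y_0),$$
and define $\widetilde B$ and $\widetilde\chi$ in the same way. We must show that $\widetilde d=\widetilde B$.

(1) Removing the equivalences from $F\ot\cdot$ gives $\widetilde d(X,Y)=\dim\Hom(\theta_FX,Y^\vee)$. By (R1), $X$ is semisimple if it is not special, and $\psi_\alpha X$ is semisimple if it is. So $\widetilde d(X,Y)$ is additive over the composition factors of $X$, and the finite-dimensional ones contribute zero. By symmetry the same holds for $Y$. Thus $\widetilde d$ comes from a bilinear form on $\mathcal K$, and it suffices to compare it with $\widetilde B$ on non-middle principal series and on the $\delta$.

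(2) Let $X=I(\mu_2)$ and $Y=I(\mu_3)$, with $\mu_2$ not resonant. Translation functors commute with $J$ up to duality of the infinitesimal characters. So \eqref{frob} and Lemma \ref{jac} give
$$\widetilde d(X,Y)=\dim\Hom_\fg(\cM(\mu_3),\theta_{F^*}J(X)),\qquad\widetilde B(X,Y)=e_{\mu_3}(\theta_{F^*}J(X)).$$
The module $\theta_{F^*}J(X)$ is $\fa$-semisimple by (ii). It is acyclic by (i), applied to $X$ or to its translates to the walls. Now use \eqref{count}.

(3) Let $\mu_2,\mu_3$ be resonant and not middle, with $\nu_2\leq0\leq\nu_3$. By \eqref{frob} and (iii), the kernel of every invariant form on $F\ot X\ot Y$ is supported on the diagonal of $S^n\times S^n$. Applying Frobenius reciprocity in the other variable, we obtain
$$d(F,X,Y)=\dim\Hom_\fg(\cM(\mu_2),F^*\ot\cM(\mu_3^*)).$$
The same identity holds with $F$ replaced by $\CC$ and $Y$ by a translate. Hence
$$\widetilde d(X,Y)=\dim\Hom_\fg(\cM(\mu_2),\theta_{F^*}\cM(\mu_3^*)),\qquad\widetilde B(X,Y)=e_{\mu_2}(\theta_{F^*}\cM(\mu_3^*)).$$
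Since $\nu_3\geq0$, the module $\theta_{F^*}\cM(\mu_3^*)$ is acyclic by (i), and \eqref{count} applies again.

(4) Let $n$ be odd. Invariance under $\iota$ gives $\widetilde d(\delta,I(\mu))=0$. It remains to prove $\widetilde\chi(X,\delta)=2\widetilde d(X,\delta)$, where $X$ is a discrete series or a limit, and $\delta=D^+-D^-$.

The pair $\theta_FD^\pm$ is a sum of pairs $\theta_1D_1^\pm$, where $D_1^+\oplus D_1^-=I(\mu)$ is a sum of two limits. By Lemma \ref{short}, these modules have projective dimension at most $1$. Adjunction for $\Hom$ and $\Ext^1$ therefore gives, for all $i$,
$$\Ext^i(\theta_1D_1^\pm,X^\vee)\simeq\Ext^i(Z,(D_1^\pm)^\vee).$$
Here $Z$ is a summand of some $F'\ot X$, and its composition factors are among the $(D_1^\pm)^\vee$. Let $z_\pm$ be their multiplicities.

By Lemma \ref{jac}, the two modules $J((D_1^\pm)^\vee)$ are acyclic, and the values of $e_\mu$ on them add up to $2$. They are exchanged by $\iota$, so each value is $1$. As $X$ embeds in a non-resonant principal series, $J(Z)$ is $\fa$-semisimple. By \eqref{frob} and \eqref{count}, $\dim\Hom(Z,I(\mu)^\vee)=z_++z_-$. This forces $\dim\Hom(Z,(D_1^\pm)^\vee)=z_\pm$, so our pair contributes $z_+-z_-$ to $\widetilde d(X,\delta)$.

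On the other hand, $\ind D_1^+=-\ind D_1^-$ is irreducible up to sign. By Proposition \ref{euler}, the contribution to $\widetilde\chi(X,\delta)$ is $\chi(\CC,Z,D_1^+-D_1^-)=2(z_+-z_-)$.
\end{proof}

\section{Conformally invariant trilinear forms on irreducible and principal series representations}

Suppose no $V_j$ has a nonzero finite-dimensional submodule. Since $d=\dim H_0$, Theorem \ref{kun} gives
\begin{equation}\label{main}
d(V_1,V_2,V_3)=\chi(V_1,V_2,V_3)+\sum_{|k|\leq n}(-1)^{n-|k|}\big\langle\Gamma^{k_1}V_1\ot\Gamma^{k_2}V_2\ot\Gamma^{k_3}V_3\big\rangle_G,
\end{equation}
where $|k|=k_1+k_2+k_3$ and $\chi$ is given by Proposition \ref{euler}. Inserting (R3) yields the next result. Together with Theorem \ref{finite}, it covers all triples of irreducible representations.

\begin{theorem}\label{irred}
Let $V_1,V_2,V_3$ be irreducible and infinite-dimensional. If one of them is not special, then $d(V_1,V_2,V_3)=\chi(V_1,V_2,V_3)$. Otherwise $V_j$ is a summand of some $L_{p_j}(F_j)$ with $1\leq p_j\leq(n+1)/2$, and
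$$d(V_1,V_2,V_3)=\chi(V_1,V_2,V_3)+\langle F_1\ot F_2\ot F_3\rangle_G\sum_k(-1)^{n-|k|}.$$
The sum is over the triples $k$ with $k_j\in\{p_j,n+1-p_j\}$ and $|k|\leq n$.
\end{theorem}

A special tempered module has $p_j\geq n/2$. So for three tempered representations the higher homology vanishes and $d=\chi$. In general the correction is needed. For three copies of $C^\infty(S^n)/\CC$ one has $\chi=(-1)^n$, whereas $d=1$ for $n=2$ and $d=0$ for $n\geq3$.

We turn to the principal series. For $p\in\{0,\dots,n\}^3$, let $z$ be the number of zero entries of $p$, and put
$$\varepsilon(p)=\begin{cases}-1&\text{if $p$ is a permutation of }(0,0,n),\\-1&\text{if }p=(0,0,0)\text{ and }n\geq3,\\[2pt]\dbinom{2-z}{n-|p|-z}&\text{otherwise,}\end{cases}$$
where $\binom ab=0$ unless $0\leq b\leq a$.

\begin{theorem}\label{princ}
Let $I_j=I(\sigma_j,\nu_j)$ be any three principal series representations, and let $I_j^0$ be the largest finite-dimensional subrepresentation of $I_j$. Then
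\begin{align*}
d(I_1,I_2,I_3)={}&\langle\sigma_1\ot\sigma_2\ot\sigma_3\rangle_{M'}+d(I_1^0,I_2,I_3)+d(I_2^0,I_3,I_1)+d(I_3^0,I_1,I_2)\\
&+\varepsilon(p)\,\langle F_1\ot F_2\ot F_3\rangle_G.
\end{align*}
The last term is present only when all three are special, with $I_j=\Omega^{p_j}(F_j)$. The three terms involving the $I_j^0$ are given by Theorem \ref{finite}.
\end{theorem}

\begin{proof}
We apply Theorem \ref{ext}. By (R1) and (R2), $I_j^0\neq0$ only if $I_j=\Omega^0(F_j)$, and then $I_j^0=F_j$ and $\overline I_j=L_1(F_j)$.

First we count the invariant forms on $U$. An intersection such as $F_1\ot F_2\ot I_3$ carries a nonzero invariant form only if $I_3$ has a nonzero finite-dimensional quotient, that is, $I_3=\Omega^n(F_3)$. So there is no compatibility condition unless $p$ is a permutation of $(0,0,n)$. For $p=(0,0,n)$, the forms on the intersection correspond to the elements $\beta\in\Tri(F_1,F_2,F_3)$. Each of them extends to $F_1\ot I_2\ot I_3$ by
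$$(v,f,\eta)\longmapsto\int_{S^n}\beta(v,f,\eta),$$
where $f$ is viewed as an $F_2$-valued function and $\eta$ as an $F_3$-valued $n$-form. Hence there are exactly $c=\langle F_1\ot F_2\ot F_3\rangle_G$ independent conditions.

Next we compute $d(\overline I_1,\overline I_2,\overline I_3)$ by \eqref{main}. We have $\omega(\overline I_j)=\sigma_j|_{M'}$, which is $\iota$-invariant. So the first term in Proposition \ref{euler} is $\langle\sigma_1\ot\sigma_2\ot\sigma_3\rangle_{M'}$. The integral vanishes unless $z=3$ and $n$ is odd, in which case it is $-\chi(F_1,F_2,F_3)=-2c$.

The sum in \eqref{main} vanishes unless all three modules are special. In that case, by (R3), it is $c$ times the coefficient of $x^n$ in $\gamma_1\gamma_2\gamma_3/(1+x)$, where $\gamma_j=x^{p_j}(1+x)$ if $p_j>0$ and $\gamma_j=x+x^n$ if $p_j=0$. The term $x^n$ of the latter cannot contribute. So we need the coefficient of $x^n$ in $x^{|p|+z}(1+x)^{2-z}$. For $z\leq2$ this is $\binom{2-z}{n-|p|-z}$, which is zero for $p=(0,0,n)$. For $z=3$ it is $(-1)^{n-3}$ if $n\geq3$, and $0$ if $n=2$. Adding these contributions gives $\varepsilon(p)c$.
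\end{proof}

The same number is the dimension of the space of symmetry breaking operators from $I_1\widehat\ot I_2$ to $I_3^\vee$, differential or not. In particular it equals $\langle\sigma_1\ot\sigma_2\ot\sigma_3\rangle_{M'}$ as soon as the three representations are irreducible.

Let us specialize to differential forms. For $k\neq n/2$, the representation $\pi^k_\lambda$ of \cite{bck} is $I(\bigwedge^k\CC^n,\lambda+k-n/2)$. For $1\leq k<n/2$, it has a finite-dimensional subrepresentation exactly when $l=-\lambda-k$ is a positive integer, and the highest weight of this subrepresentation is $(l,1^k)$. At $\lambda=0$, with $1\leq k_j\leq n-1$ and $k_j\neq n/2$, Theorem \ref{princ} reads
$$d(\pi_0^{k_1},\pi_0^{k_2},\pi_0^{k_3})=\Big\langle{\textstyle\bigwedge^{k_1}\CC^n\ot\bigwedge^{k_2}\CC^n\ot\bigwedge^{k_3}\CC^n}\Big\rangle_{M'}+\binom{2}{n-|k|}.$$
The excess is $1$, $2$, $1$ for $|k|=n$, $n-1$, $n-2$. It equals the number of independent forms obtained by inserting exterior differentials in $\int\eta_1\wedge\eta_2\wedge\eta_3$.

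Finally, let the three $\sigma_j$ be trivial. Then $I_1^0\neq0$ exactly when $\nu_1=-n/2-l$ with $l\in\mathbb Z_{\geq0}$, and $I_1^0$ is the space of harmonic polynomials of degree $l$. Its $M$-invariants have $A$-weights $-l,-l+2,\dots,l$. By Theorem \ref{finite}, $d(I_1^0,I_2,I_3)$ is $1$ if $\nu_2+\nu_3$ or $\nu_2-\nu_3$ is one of these weights, and $0$ otherwise. For $n\geq3$, Theorem \ref{princ} thus gives back the exceptional lines and the multiplicities $1$, $2$ and $3$ of \cite{c1,c2}.

\begin{thebibliography}{99}

\bibitem{agkl} A. Aizenbud, D. Gourevitch, B. Kr\"otz and G. Liu, \emph{Hausdorffness for Lie algebra homology of Schwartz spaces and applications to the comparison conjecture}, Math. Z. \textbf{283} (2016).

\bibitem{bc} R. Beckmann and J.-L. Clerc, \emph{Singular invariant trilinear forms and covariant (bi-)differential operators under the conformal group}, J. Funct. Anal. \textbf{262} (2012).

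\bibitem{bck} S. Ben Sa\"id, J.-L. Clerc and K. Koufany, \emph{Conformally covariant bi-differential operators for differential forms}, Comm. Math. Phys. \textbf{373} (2020).

\bibitem{bg} J. Bernstein and S. Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compositio Math. \textbf{41} (1980).

\bibitem{bk} J. Bernstein and B. Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. \textbf{199} (2014).

\bibitem{bw} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{c1} J.-L. Clerc, \emph{Singular conformally invariant trilinear forms, I: the multiplicity one theorem}, Transform. Groups \textbf{21} (2016).

\bibitem{c2} J.-L. Clerc, \emph{Singular conformally invariant trilinear forms, II: the higher multiplicity case}, Transform. Groups \textbf{22} (2017).

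\bibitem{co} J.-L. Clerc and B. \O rsted, \emph{Conformally invariant trilinear forms on the sphere}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem{col} D. Collingwood, \emph{Representations of rank one Lie groups}, Pitman, 1985.

\bibitem{de} A. Deitmar, \emph{Invariant triple products}, Int. J. Math. Math. Sci. (2006).

\bibitem{fr} J. Frahm, \emph{Symmetry breaking operators for strongly spherical reductive pairs}, arXiv:1705.06109.

\bibitem{hms} J.-S. Huang, D. Mili\v ci\'c and B. Sun, \emph{Kazhdan's orthogonality conjecture for real reductive groups}, arXiv preprint.

\bibitem{kst} A. Knapp and E. Stein, \emph{Intertwining operators for semisimple groups}, Ann. of Math. \textbf{93} (1971).

\bibitem{kv} A. Knapp and D. Vogan, \emph{Cohomological induction and unitary representations}, Princeton Univ. Press, 1995.

\bibitem{km} T. Kobayashi and T. Matsuki, \emph{Classification of finite-multiplicity symmetric pairs}, Transform. Groups \textbf{19} (2014).

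\bibitem{ks} T. Kobayashi and B. Speh, \emph{Symmetry breaking for representations of rank one orthogonal groups II}, Lecture Notes in Math. \textbf{2234}, Springer, 2018.

\bibitem{ksd} P. Kravchuk and D. Simmons-Duffin, \emph{Counting conformal correlators}, J. High Energy Phys. (2018).

\bibitem{lo} H. Y. Loke, \emph{Trilinear forms of $\mathfrak{gl}_2$}, Pacific J. Math. \textbf{197} (2001).

\bibitem{ok} A. I. Oksak, \emph{Trilinear Lorentz invariant forms}, Comm. Math. Phys. \textbf{29} (1973).

\bibitem{p1} D. Prasad, \emph{Trilinear forms for representations of ${\rm GL}(2)$ and local $\epsilon$-factors}, Compositio Math. \textbf{75} (1990).

\bibitem{p2} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem{re} D. Renard, \emph{Euler-Poincar\'e pairing, Dirac index and elliptic pairing for Harish-Chandra modules}, J. \'Ec. polytech. Math. \textbf{3} (2016).

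\bibitem{vo} D. Vogan, \emph{Associated varieties and unipotent representations}, in Harmonic analysis on reductive groups, Birkh\"auser, 1991.

\bibitem{wal} N. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\bibitem{wan} C. Wan, \emph{On a multiplicity formula for spherical varieties}, J. Eur. Math. Soc. \textbf{24} (2022).

\end{thebibliography}

\end{document}
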